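# A Min-Cut Formula for Eigenstate Entanglement in the Power-Law Random Banded Matrix Ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the eigenstate entanglement entropy of the power-law random banded matrix (PRBM) ensemble, read as a Hamiltonian of $L$ spins, for every bipartition and every fixed bandwidth. We prove that it is given by a min-cut formula in the weights that an eigenvector puts on nested blocks of basis states. The error is $O(\ln L)$ for decay exponent $\mu\ge1$ and $O(\ln^2L)$ for $\mu<1$. The half-chain entropy divided by the Page value tends to $1$ for $\mu<1$ and to $0$ for $\mu>1$. At $\mu=1$ this ratio converges if and only if the spectrally averaged information dimension exists, and the two are then equal. Up to the stated errors, the left-right cut is the least entangled balanced cut and the comb cut is the most entangled.

## I. Introduction

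The ergodic and many-body localized phases of a disordered quantum system differ in their eigenstate entanglement, which is extensive in the first phase and not in the second. An effective random matrix model should reproduce this change. Rao [1] proposed the PRBM ensemble [2] for this purpose and found numerically that the half-chain entropy $S$, divided by the Page value $S_P$ [3], has a crossing at $\mu_c=1.02\pm0.03$. That work left open whether its bipartition behaves like a left-right cut or like a comb cut, in which alternate spins are grouped together.

Buijsman, Haque and Khaymovich [4] extended the numerics to several labelings of the basis. At $\mu=1$ they observed an asymmetric dependence on the position of the cut, and explained it qualitatively. For random states, Giraud, Martin and Georgeot [5] related entanglement to participation ratios. De Tomasi and Khaymovich [6] obtained $S/S_P\to\min(1,2D)$ for states with a random support of dimension $D$, and Ref. [7] treats multifractal random states. These random-state models do not describe the nested structure of PRBM eigenvectors.

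Rigorous work concerns the eigenvectors rather than their entanglement. Fan, Yang and Yin [8] bound localization lengths from below, assuming for $\mu\ge1/2$ that the bandwidth grows as a power of the matrix size. Von Soosten and Warzel [9] treat the hierarchical analogue of the PRBM, and Jiang and Shi [10] treat deterministic power-law hopping.

In this work we prove one formula that gives the entropy of all $2^L$ bipartitions, including at the critical point. It holds at every fixed bandwidth, in particular at the value $B=1$ used in Ref. [1].

Section II defines the model and states the results. Section III expresses entanglement through the moduli of the amplitudes, and Sec. IV compares eigenvectors with those of decoupled blocks. Section V proves the formula, and Sec. VI discusses it. Two appendices treat the ergodic and localized phases.

## II. Power-Law Random Banded Matrix

Let $N=2^L$. The matrix $H$ is indexed by sites $x=0,\dots,N-1$ and is real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$). Up to symmetry, its entries are independent centered Gaussians, isotropic when complex, with

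$$\mathbb E H_{xx}^2=\beta^{-1},\qquad \mathbb E|H_{xy}|^2=s(|x-y|),\qquad s(d)=\frac1{1+(d/B)^{2\mu}}.$$

We fix $\mu,B>0$ and take $L$ large. The constants $C,c>0$, and those in $O(\cdot)$, depend only on $\mu$ and $B$.

A *level-$k$ block* is an interval $\{j2^k,\dots,(j+1)2^k-1\}$, and $\Lambda_k(x)$ denotes the one containing $x$. We label the sites bijectively by strings of bits numbered $1,\dots,L$, so that the bits $k+1,\dots,L$ are constant on each level-$k$ block. The binary labeling of Ref. [1] and the Gray code of Ref. [4] both have this property. For $A\subset\{1,\dots,L\}$, let $S_A(\psi)$ be the von Neumann entropy of the spins in $A$.

Let $(E_\alpha,\psi_\alpha)$ be the eigenpairs of $H$, and put $p_\alpha(Y)=\sum_{x\in Y}|\psi_\alpha(x)|^2$. The bracket $\langle\cdot\rangle$ averages over $H$, a uniformly chosen $\alpha$, and a site $X$ drawn from $p_\alpha$. Define

$$h_k=-\ln p_\alpha(\Lambda_k(X)),\qquad \mathcal H_L=\langle h_0\rangle .$$

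Thus $h_0\ge\dots\ge h_L=0$, and $\mathcal H_L$ is the mean Shannon participation entropy. With $a_k=|A\cap\{1,\dots,k\}|$, the *min-cut functional* is

$$F_A(\alpha,X)=\min_{0\le k\le L}\big[h_k+\min(a_k,k-a_k)\ln2\big].\tag{1}$$

**Theorem 1.** For every $A$,

$$\Big\langle\Big|S_A(\psi_\alpha)-\sum_xp_\alpha(x)F_A(\alpha,x)\Big|\Big\rangle\le\begin{cases}C\ln L,&\mu\ge1,\\ C\ln^2L,&\mu<1.\end{cases}$$

The absolute value is inside the average. The formula therefore also holds for any fixed fraction of the levels, such as a mid-spectrum window, with $C$ divided by that fraction.

**Theorem 2.**

(a) If $\mu<1$, then $\langle S_A\rangle=\min(|A|,L-|A|)\ln2-O(\ln^2L)$ for every $A$.

(b) If $\mu\ge1$ and $A=\{1,\dots,m\}$, then $\langle S_A\rangle=\langle\min(h_m,m\ln2)\rangle+O(\ln L)$. For $m\ge L/2$,

$$\langle S_A\rangle=\mathcal H_L-\mathcal H_m+O(\ln L).\tag{2}$$

(c) If $\mu>1$, then $\max_A\langle S_A\rangle=o(L)$.

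In Eq. (2), $\mathcal H_m$ refers to the PRBM of size $2^m$. The half-chain entropy is thus the difference of the participation entropies at sizes $N$ and $\sqrt N$.

**Corollary.** Let $\bar S_L$ be the mean entropy of $\{1,\dots,\lceil L/2\rceil\}$, and let $S_P=(L\ln2-1)/2$.

(i) The ratio $\bar S_L/S_P$ tends to $1$ for $\mu<1$ and to $0$ for $\mu>1$. At $\mu=1$ it converges if and only if $D_1=\lim\mathcal H_L/\ln N$ exists, and its limit is then $D_1$.

(ii) For even $L$, the left-right cut minimizes and the comb cut maximizes $\langle S_A\rangle$ over $|A|=L/2$, up to the error in Theorem 1.

*Proof.* The off-critical limits are parts (a) and (c). If $D_1$ exists, Eq. (2) gives the critical limit. Conversely, iterating Eq. (2) gives $\mathcal H_L=\sum_j\bar S_{L_j}+O(\ln^2L)$, summed over the $L_j=\lceil L/2^j\rceil$ that exceed $1$. Convergence of $\bar S_L/L$ therefore implies that of $\mathcal H_L/L$.

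For (ii), a balanced cut satisfies $(k-L/2)_+\le\min(a_k,k-a_k)\le\lfloor k/2\rfloor$. The left-right cut attains the lower bound for all $k$, and the comb attains the upper bound. ∎

## III. Entanglement from the Amplitudes

We first remove the phases of the eigenvector from the problem. The following lemma holds for any bipartite state.

**Lemma 1.** Let $\Psi$ be the coefficient matrix of a unit vector. Put $p_{ij}=|\Psi_{ij}|^2$, with row sums $p_i$ and column sums $q_j$, and

$$J=-\sum_{ij}p_{ij}\ln\max(p_i,q_j).$$

Then $S(\Psi)\le J+1$. If the entries of $\Psi$ are multiplied by independent uniform signs, then $\mathbb ES\ge J-\ln2$.

*Proof.* Let $\lambda_l$ be the eigenvalues of $\Psi\Psi^*$. Set to zero the rows with $p_i>t$ and the columns with $q_j>t$, and let $r_t$ be their total number. This is a perturbation of rank at most $r_t$, so the Eckart–Young theorem gives

$$\sum_l\min(\lambda_l,t)\le t\,r_t+\sum_{ij}p_{ij}\mathbf 1[\max(p_i,q_j)\le t].$$

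Integrating against $dt/t$ over $(0,1)$ gives $1+S\le2+J$.

For the lower bound, completing the square gives

$$\sum_l\frac{t\lambda_l}{t+\lambda_l}=\max_Y\Big[2\operatorname{Re}\operatorname{Tr}Y^*\Psi-\|Y\|_2^2-t^{-1}\|\Psi Y^*\|_2^2\Big],$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Choose $Y_{ij}=y_{ij}\Psi_{ij}$ with $y_{ij}=t/(t+p_i+q_j)$. Averaging over the signs and using Cauchy–Schwarz,

$$\mathbb E\|\Psi Y^*\|_2^2=\sum_i\Big(\sum_jp_{ij}y_{ij}\Big)^2+\sum_{i\ne i'}\sum_jp_{ij}p_{i'j}y_{i'j}^2\le\sum_{ij}p_{ij}y_{ij}^2(p_i+q_j).$$

Hence $\mathbb E\sum_lt\lambda_l/(t+\lambda_l)\ge\sum p_{ij}y_{ij}$. Subtract $t/(t+1)$ from both sides and integrate against $dt/t$ over $(0,\infty)$. The result is $\mathbb ES\ge-\sum p_{ij}\ln(p_i+q_j)\ge J-\ln2$. ∎

The two bounds imply $\mathbb E|S-J|\le2+\ln2<3$.

Call the set of sites whose bits in $A$ agree with those of $X$ the *fiber* of $X$, and let $\phi_A=-\ln p_\alpha(\text{fiber of }X)$. Conjugation by a diagonal sign matrix preserves the law of $H$ and flips the signs of the amplitudes. Lemma 1 therefore gives

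$$\Big\langle\Big|S_A(\psi_\alpha)-\sum_xp_\alpha(x)\min(\phi_A,\phi_{A^c})(\alpha,x)\Big|\Big\rangle\le3.\tag{3}$$

## IV. Comparison with Decoupled Blocks

### A. Standard estimates

For a Hermitian matrix $M$, let $P_I$ be the spectral projection on an interval $I$. Write $\rho_x(I)=\|P_Ie_x\|^2$ and $\mathcal N(I)=\operatorname{Tr}P_I$.

Suppose the diagonal entries of $M$ have densities bounded by $C$ and are independent of each other and of the other entries. For $\operatorname{Im}z>0$ and a fixed $\Gamma\ge0$, the Schur formula gives $(M-z-i\Gamma)^{-1}_{xx}=1/(M_{xx}-\zeta)$. Here $\operatorname{Im}\zeta>0$, and $\zeta$ does not depend on $M_{xx}$. Averaging over $M_{xx}$ alone gives the spectral averaging bounds

$$\mathbb E_x\operatorname{Im}(M-z-i\Gamma)^{-1}_{xx}\le C,\qquad\mathbb E_x\rho_x(I)\le C|I|.\tag{4}$$

Let $\mathcal N^{(x)}$ count the eigenvalues with site $x$ removed. As in Ref. [11], interlacing and Eq. (4) give

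$$\mathbb E\,\mathcal N(I)(\mathcal N(I)-1)\le\sum_x\mathbb E\,\rho_x(I)\mathcal N^{(x)}(I)\le C|I|\sum_x\mathbb E\,\mathcal N^{(x)}(I).$$

If $M$ has size $n$ and $\mathbb R$ is divided into *cells* $I$ of length $\eta\ge1/n$, it follows that

$$\mathbb E\,\mathcal N(I)^2\le Cn^2\eta^2,\qquad\sum_I\mathbb E\,\mathcal N(I)^2\le Cn^2\eta.\tag{5}$$

### B. Stability of spectral windows

Let $M=M^0+V$, where a superscript $0$ marks quantities belonging to $M^0$. Let $G,G^0$ be the resolvents at $z=E+i\eta$. The cells have length $\eta$ and an independent, uniformly random offset, which is included in all averages. For an eigenvector $\psi_\alpha$ of $M$ whose energy lies in the cell $I_\alpha$, put

$$\tilde\psi_\alpha=P^0_{I_\alpha}\psi_\alpha .$$

The next lemma bounds $\psi_\alpha-\tilde\psi_\alpha$ without assuming that $V$ is small in norm. Its first part uses a Birman–Schwinger factorization.

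**Lemma 2.** (i) Suppose $G^0=T^*uT$ with $T$ invertible and $\|u\|\le1$, and put $Z=TVT^*$. For any matrix $Z'$,

$$\eta^2\|G-G^0\|_2^2\le C\big[\operatorname{rank}(Z-Z')+\|Z'\|_2^2\big].$$

(ii) Suppose $M^0$ does not couple a set of sites $U$ to its complement, and let $E_*\ge\eta$. On average over the offset,

$$\sum_\alpha\|1_U(\psi_\alpha-\tilde\psi_\alpha)\|^2\le\frac{\operatorname{Tr}1_U(M^0)^2}{E_*^2}+C\Big(|U|\,\eta\int_{-2E_*}^{2E_*}\|G-G^0\|_2^2\,dE\Big)^{1/2}.$$

*Proof.* (i) Split $Z=Z_1+Z_2$, where $Z_1$ carries the eigenvalues of modulus above $1/2$. By Eckart–Young,

$$\operatorname{rank}Z_1+\|Z_2\|_2^2\le4\operatorname{Tr}\min(1,Z^2)\le4\big[\operatorname{rank}(Z-Z')+\|Z'\|_2^2\big].$$

The resolvent $G'$ of $M^0+T^{-1}Z_2(T^*)^{-1}$ satisfies

$$G'-G^0=-G^0T^{-1}Z_2(1+uZ_2)^{-1}(T^*)^{-1}G^0.$$

Since $\eta G^{0*}G^0=\operatorname{Im}G^0$, both $G^0T^{-1}$ and $(T^*)^{-1}G^0$ have squared norm $\|\operatorname{Im}u\|/\eta\le1/\eta$. Hence $\|G'-G^0\|_2\le2\|Z_2\|_2/\eta$. The remainder $G-G'$ has rank at most $\operatorname{rank}Z_1$ and norm at most $2/\eta$.

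(ii) Choose the eigenbasis of $M^0$ adapted to $U$. Let $O_{\alpha\alpha'}$ be the squared overlap of $\psi_\alpha$ and $\psi^0_{\alpha'}$. The two energies fall in different cells with probability $d_{\alpha\alpha'}=\min(1,|E_\alpha-E^0_{\alpha'}|/\eta)$. The left side is therefore $\sum O_{\alpha\alpha'}d_{\alpha\alpha'}$, with $\psi^0_{\alpha'}$ supported in $U$.

The levels with $|E^0_{\alpha'}|>E_*$ contribute at most the first term on the right. For the others, use

$$\|G-G^0\|_2^2=\sum_{\alpha\alpha'}\frac{O_{\alpha\alpha'}|E_\alpha-E^0_{\alpha'}|^2}{|E_\alpha-z|^2|E^0_{\alpha'}-z|^2}.$$

The integral of one summand over $|E-E^0_{\alpha'}|\le\eta$ is at least $cO_{\alpha\alpha'}d_{\alpha\alpha'}^2/\eta$. Cauchy–Schwarz completes the proof. ∎

We use two laws for a site and a cell. Given the matrices and the offset, $\pi$ assigns weight $\rho_x(I)/N$ to $(x,I)$, so it is the law of $(X,I_\alpha)$. The law $\pi^0$ assigns weight $\rho^0_x(I)/N$. From now on $K=L^8$.

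**Lemma 3.** Let $\mu>1/2$. Let $M^0$ and $V$ be independent $N\times N$ matrices with independent centered Gaussian entries, whose variances are at most those of $H$. Assume that:

- $M^0$ is block diagonal with blocks of size $n$, and its diagonal variances are at least $c$;
- the entries of $V$ inside the blocks have variance at most $\gamma/n$;
- the variances of its entries between blocks sum to at most $\gamma N$.

If $1/n\le\eta\le1$ and $\gamma\le CL\eta/K$, then

$$\varepsilon:=\big\langle\|\psi_\alpha-\tilde\psi_\alpha\|^2\big\rangle\le C/L^2,\qquad\|\pi-\pi^0\|_{\rm TV}\le C/L.\tag{6}$$

*Proof.* Take $R=|G^0|$, $T=R^{1/2}$ and $Z'=Z$ in Lemma 2(i). Averaging over $V$ gives

$$\mathbb E_V\|Z\|_2^2\le2\sum_{xy}\mathbb E|V_{xy}|^2R_{xx}R_{yy}.$$

We have $R_{xx}=\int\rho_x^0(d\lambda)/|\lambda-z|$. Cover $|\lambda-E|\le1$ by intervals of length $\eta$. Then Eq. (4) gives $\mathbb ER_{xx}\le C\ln(2+1/\eta)\le CL$. For a block $\Lambda$, Eq. (5) and Minkowski's inequality give $\mathbb E(\sum_{x\in\Lambda}R_{xx})^2\le Cn^2L^2$. Distinct blocks are independent, so

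$$\eta^2\,\mathbb E\|G-G^0\|_2^2\le CL^2\gamma N.$$

Also $\mathbb E\operatorname{Tr}(M^0)^2\le CN$, because $\mu>1/2$. Lemma 2(ii), with $U$ the set of all sites and $E_*=L$, now gives $\varepsilon\le CL^{-2}+C(L^3\gamma/\eta)^{1/2}\le CL^{-2}$.

Finally,

$$\sum_{x,I}\Big(\sqrt{\rho_x(I)}-\sqrt{\rho^0_x(I)}\Big)^2\le\sum_I\|P_I-P^0_I\|_2^2=2\sum_\alpha\|\psi_\alpha-\tilde\psi_\alpha\|^2.$$

By Cauchy–Schwarz, the total variation distance is at most $C\sqrt\varepsilon$. ∎

When $H$ is cut into blocks of size $n$, the discarded variances sum to at most $\gamma N$, with

$$\gamma=2\sum_{d\ge1}s(d)\min(1,d/n)\le\begin{cases}CL/n,&\mu\ge1,\\ Cn^{1-2\mu},&1/2<\mu<1.\end{cases}\tag{7}$$

## V. Scaling of Entanglement Entropy

We repeatedly use a consequence of Jensen's inequality. For any event $\mathcal E$ and random variable $Y$,

$$\langle1_{\mathcal E}Y_+\rangle\le\ln\big(1+\langle1_{\mathcal E}e^Y\rangle\big).\tag{8}$$

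### A. Proof of Theorem 1

Put $\phi_A^*=\min_k(h_k+a_k\ln2)$, so that $F_A=\min(\phi_A^*,\phi_{A^c}^*)$. By Eq. (3), it suffices to bound $\langle|\phi_A-\phi_A^*|\rangle$ for every $A$.

*Upper bound.* Each level-$k$ block meets $2^{a_k}$ fibers, and $\phi_A\le-\ln p_\alpha(\Lambda_k(X)\cap\text{fiber})$. Summing over blocks and fibers gives $\langle e^{\phi_A-h_k-a_k\ln2}\rangle\le1$. Hence, for every $\mu$,

$$\langle(\phi_A-\phi_A^*)_+\rangle\le\ln(L+2).\tag{9}$$

*Lower bound for $\mu\ge1$.* We must rule out that the weights in distant blocks line up on the same fiber.

For each level $k$ with $n=2^k\ge K$, let $M^0$ be the block-diagonal part of $M=H$, and take $\eta=K/n$. Lemma 3 applies by Eq. (7). Call $x$ *good* for $\alpha$ if $|\psi_\alpha(x)|\le2|\tilde\psi_\alpha(x)|$ at all these levels. Where this fails, $|\psi_\alpha(x)|\le2|\psi_\alpha(x)-\tilde\psi_\alpha(x)|$. By Eq. (6), $X$ is therefore bad with probability at most $C/L$.

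The amplitude $\tilde\psi_\alpha(x)$ is the overlap of $\psi_\alpha$ with $P^0_{I_\alpha}e_x$. This vector is supported in $\Lambda_k(x)$ and has squared norm $\rho_x^0(I_\alpha)$. Cauchy–Schwarz and Bessel's inequality give, respectively,

$$p_\alpha(x)\le4p_\alpha(\Lambda_k(x))\rho_x^0(I_\alpha)\quad\text{for good }x,\tag{10}$$

$$\sum_{\alpha:\,E_\alpha\in I,\ x\text{ good}}p_\alpha(x)\le4\rho_x^0(I).\tag{11}$$

Let $w$ be the weight of the good sites in the fiber of $X$. We claim that

$$\big\langle1_{X\text{ good}}\,w\,e^{\phi_A^*}\big\rangle\le CLK.\tag{12}$$

The site $X$ itself contributes at most $1$, since $\phi_A^*\le h_0$. Every other site $y$ of the fiber lies in $\Lambda_{k+1}(X)\setminus\Lambda_k(X)$ for some $k<L$. This requires $k+1\notin A$, and there are then $2^{k-a_k}$ such sites. For that $k$,

$$e^{\phi_A^*}\le2^{a_k}/p_\alpha(\Lambda_{k+1}(X)).$$

If $2^k<K$, these sites contribute at most $2^{a_k}\le K$. Otherwise, apply Eq. (10) to $y$ and Eq. (11) to $x$. The contribution is at most

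$$\frac{16\cdot2^{a_k}}N\sum_x\sum_y\mathbb E\sum_I\rho_x^0(I)\rho_y^0(I)\le C\,2^{a_k}2^{k-a_k}\eta=CK.$$

Here we used that $x$ and $y$ lie in independent blocks of $M^0$, that $\mathbb E\rho_y^0(I)\le C\eta$, and that $\sum_I\rho_x^0(I)=1$. Summing over $k$ proves Eq. (12).

The fibers in which good sites carry less than half the weight have total weight at most twice that of the bad sites. So, outside an event of probability $C/L$, the site $X$ is good and $e^{-\phi_A}\le2w$. On the exceptional event, $\phi_A^*-\phi_A\le L\ln2$. Equations (8) and (12) give $\langle(\phi_A^*-\phi_A)_+\rangle\le C\ln L$, as required.

*Lower bound for $\mu<1$.* Appendix A proves

$$\mathcal H_L\ge L\ln2-C\ln^2L.\tag{13}$$

Subadditivity of Shannon entropy gives $\langle\phi_A\rangle\ge\mathcal H_L-(L-|A|)\ln2$. Also $\langle(\phi_A-|A|\ln2)_+\rangle\le\ln2$ by Eq. (8). Therefore

$$\big\langle\big|\phi_A-|A|\ln2\big|\big\rangle\le C\ln^2L.\tag{14}$$

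Since $\phi_A^*\le|A|\ln2$, this gives the lower bound. ∎

### B. Proof of Theorem 2

Part (a) follows from Eqs. (3) and (14). Part (c) follows from $\langle S_A\rangle\le\mathcal H_L+1$, which is a consequence of Lemma 1, and from the bound $\mathcal H_L=o(L)$ proved in Appendix B.

For (b), take $A=\{1,\dots,m\}$ with $m<L$; the case $m=L$ is trivial. Equation (1) becomes

$$F_A=\min\Big\{h_m,\ m\ln2,\ \min_{k>m}\big[h_k+(k-m)\ln2\big]\Big\}.$$

Since $\langle e^{h_m-h_k-(k-m)\ln2}\rangle\le1$, dropping the last entry changes the mean by $O(\ln L)$. This proves the first statement. For $m\ge L/2$, the same inequality at $k=L$ gives $\langle\min(h_m,m\ln2)\rangle=\langle h_m\rangle+O(1)$.

It remains to show that $u=h_0-h_m$ has mean $\mathcal H_m+O(\ln L)$. Use the level-$m$ decoupling, with $n=2^m$ and $\eta=K/n$, and define

$$v=\min\big(L,-\ln\rho_X^0(I_\alpha)\big).$$

For good $X$, Eq. (10) gives $u\ge v-\ln4$. Thus $\langle u\rangle\ge\langle v\rangle-C$.

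For the converse, let $\mathcal N^0$ count the eigenvalues in $I_\alpha$ of the decoupled block containing $X$. By Eq. (5), its mean under $\pi^0$ is at most $CK$. By Eq. (6), the event $\mathcal E=\{\mathcal N^0\le LK\}$ then has $\pi$-probability at least $1-C/L$. Summing over $X$ within each block gives

$$\big\langle1_{\mathcal E}\,e^u\rho_X^0(I_\alpha)\big\rangle\le LK.$$

Equation (8) yields $\langle\min(u,L)\rangle\le\langle v\rangle+C\ln L$. Moreover, $\langle(u-L)_+\rangle\le\langle e^{u-L}\rangle\le ne^{-L}\le1$. Using Eq. (6) once more,

$$\langle u\rangle=\mathbb E_{\pi^0}v+O(\ln L).$$

The quantity $\mathbb E_{\pi^0}v$ depends only on the law of one block, which is a PRBM of size $2^m$. Repeat the argument for that single block, with $V=0$ and the same $L,K,\eta$. It gives $\mathcal H_m=\mathbb E_{\pi^0}v+O(\ln L)$, which proves Eq. (2). ∎

## VI. Conclusion and Discussion

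Equation (1) has the form of a minimal cut, as in random tensor networks [12]. One pays $h_k$ to specify a level-$k$ block, and then pays for the smaller of the two groups of spins inside it. The formula is the same for binary and Gray labelings. It places the entanglement transition exactly at $\mu_c=1$.

It also answers the question about bipartitions raised in Ref. [1]. The left-right and comb cuts are the two extremes among balanced cuts. A uniformly random balanced cut, as produced by the site randomization of Ref. [4], has $\mathbb E\max_k|a_k-k/2|=O(\sqrt L)$. Its mean entropy therefore equals that of the comb up to $O(\sqrt L)$.

The formula becomes explicit under the usual multifractal scaling at $\mu=1$ [13], which we do not prove. Suppose that $h_k=D(L-k)\ln2+o(L)$ uniformly in $k$, with probability tending to one, where $D$ may depend on the energy. To leading order, Eq. (1) then gives

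$$S_{\{1,\dots,m\}}=\min\big(m,\,D(L-m)\big)\ln2,\qquad S_{\rm comb}=\min\big(D,\tfrac12\big)L\ln2.$$

The first expression is a Page curve with its maximum at $m/L=D/(1+D)$, a quantitative form of the asymmetry seen in Ref. [4]. The random-support law $S/S_P=\min(1,2D)$ of Ref. [6] is attained by the comb, whereas the left-right cut gives $S/S_P=D$.

Several questions are not settled here. We have not proved that $D_1$ exists or evaluated it, and we do not determine the critical exponent fitted in Ref. [1]. For $\mu>1$ we obtain $o(L)$ rather than a bounded entropy, and for $\mu<1$ we do not resolve the constant term in the Page value. Our results do not cover windows containing a vanishing fraction of the spectrum.

## Appendix A: The Ergodic Phase

We prove Eq. (13) by extracting invariant Gaussian matrices from $H$ on a decreasing sequence of scales. Scale-by-scale use of such matrices appears in Ref. [9], and their regularizing effect is studied in Ref. [14]. The Schur complement argument below follows the approach of Ref. [15].

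Write $\rho_\Lambda=\sum_{x\in\Lambda}\rho_x$, and $\rho_\chi(I)=\|P_I\chi\|^2$ for a unit vector $\chi$.

**Lemma 4.** Let $M=M'+W$, where $W$ is a GOE or GUE matrix on $\Lambda$ with off-diagonal variance $\sigma^2$. Let $\chi$ be a unit vector supported in $\Lambda$, real if $\beta=1$, with $(M',\chi)$ independent of $W$. If $|I|=\eta$ and $\kappa\ge4$, then

$$\mathbb P\Big(\rho_\Lambda(I)\ge\kappa,\ \ \rho_\chi(I)>\frac{10\eta^2}{\sigma^2\kappa}\Big)\le e^{-\kappa/8}.$$

*Proof.* Take $E$ at the center of $I$. Let $\hat G$ be the resolvent of the compression of $M$ to $\chi^\perp$, extended by zero, and put $Q=\eta\operatorname{Im}\hat G$. Then $0\le Q\le1$.

The difference $G-\hat G=G\chi\chi^*G/G_{\chi\chi}$ has trace norm at most $1/\eta$. Thus $\rho_\Lambda(I)\ge\kappa$ implies $\operatorname{Tr}1_\Lambda Q\ge4\kappa/5-1\ge\kappa/2$. If $f$ is the component of $M\chi$ orthogonal to $\chi$, the Schur formula gives

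$$\rho_\chi(I)\le\tfrac54\eta\,|G_{\chi\chi}|\le\frac{5\eta^2}{4f^*Qf}.$$

Condition on $M'$, $\chi$ and the compression of $W$ to $\chi^\perp$. By invariance of $W$, the vector $f$ is a fixed vector plus an isotropic Gaussian on $\ell^2(\Lambda)\cap\chi^\perp$, of variance $\sigma^2$ per coordinate. The fixed shift can only decrease the following Gaussian integral, so

$$\mathbb E\,e^{-f^*Qf/\sigma^2}\le\det\big(1+\tfrac2\beta1_\Lambda Q1_\Lambda\big)^{-\beta/2}\le e^{-\frac12\operatorname{Tr}1_\Lambda Q}.$$

When $\operatorname{Tr}1_\Lambda Q\ge\kappa/2$, Markov's inequality gives $f^*Qf\ge\sigma^2\kappa/8$ except with probability $e^{-\kappa/8}$. ∎

*The case $1/2<\mu<1$.* Let $k_1=L$, $k_{j+1}=\lfloor(2\mu-1)k_j\rfloor$ and $n_j=2^{k_j}$. Let $j_*$ be the last index with $n_{j_*+1}\ge K$, so that $j_*\le C\ln L$. Set

$$\eta_j=K/n_{j+1}\quad(0\le j\le j_*),\qquad\sigma_j^2=c_0n_j^{-2\mu}\quad(1\le j\le j_*).$$

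For small $c_0$ we can write $H=H_*+\sum_jW_j$ with independent terms. Here $W_j$ consists of independent GOE or GUE blocks of size $n_j$ and variance $\sigma_j^2$, and $H_*$ retains at least half of each variance. This is possible because $\sum_{j:n_j>d}\sigma_j^2\le Cc_0(1+d)^{-2\mu}$.

Let $M_0=H$. For $j\ge1$, let $M_j$ be the block-diagonal part of $H_*+\sum_{i>j}W_i$, with blocks of size $n_j$. By Eq. (7), Lemma 3 applies to $M=M_{j-1}$ and $M^0=M_j$, with cell length $\eta_j$ and $\gamma\le Cn_j^{1-2\mu}\le C\eta_j/K$.

Use one offset, uniform in $[0,\eta_{j_*}]$, for all the grids, so that they are nested. Define

$$e_j=\mathbb E\,\frac1N\sum_{x,I}\rho_x(I)\ln\big(1+\rho_x(I)/\eta_j\big),$$

using the matrix $M_j$ and cells of length $\eta_j$. The logarithm is at most $CL$. We claim that

$$e_{j-1}\le e_j+C\ln L.\tag{15}$$

Write $\eta=\eta_{j-1}=K/n_j$, and draw $(X,I)$ with weight $\rho_x(I)/N$ for $M_{j-1}$. Let $\bar I\supset I$ be the cell of length $\eta_j$. Let $\Lambda\ni X$ be the block of size $n_j$, and let $\chi$ be the normalization of $P^0_{\bar I}e_X$. The following statements hold together with probability $1-O(1/L)$.

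1. $\rho_X(I)\le4\|P_IP^0_{\bar I}e_X\|^2=4\rho_X^0(\bar I)\rho_\chi(I)$. Where this fails, $\rho_x(I)\le4\|P_I(1-P^0_{\bar I})e_x\|^2$, so the failure probability is at most $4\varepsilon$.
2. $I$ meets $[-L,L]$. This follows from $\mathbb E\operatorname{Tr}M^2\le CN$. There are at most $4L/\eta$ such cells.
3. $\rho_\Lambda(I)\ge L^2$. Among those cells, the exceptions have total weight at most $4L^3/(n_j\eta)=4L^3/K$.
4. $\rho_\chi(I)\le10\eta^2/(\sigma_j^2L^2)$. For fixed $(x,I)$, apply Lemma 4 with $\kappa=L^2$ and $W$ the block of $W_j$ on $\Lambda$. The exceptions have mean weight at most $(4L/\eta)e^{-L^2/8}$.

Since $\eta\eta_j/\sigma_j^2\le2K^2/c_0$, these statements give

$$\rho_X(I)/\eta\le CK^2\rho_X^0(\bar I)/\eta_j.$$

Take logarithms, and use Eq. (6) to replace the law $\pi$ of $(X,\bar I)$ by $\pi^0$. The exceptional events and this replacement cost $O(1)$, which proves Eq. (15).

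At the last step, $n_{j_*+1}\le(2K)^{1/(2\mu-1)}$, so $e_{j_*}\le C\ln L$. Hence $e_0\le C\ln^2L$. Since $p_\alpha(X)\le\rho_X(I_\alpha)$, we obtain $\mathcal H_L\ge\ln(N/K)-e_0$, which is Eq. (13).

*The case $\mu\le1/2$.* One step suffices. Put $R^2=1+\sum_{d<N}s(d)\le CLN^{1-2\mu}$, so that $\mathbb E\operatorname{Tr}H^2\le CNR^2$. Take $\Lambda$ to be all sites, $\sigma^2=c_0N^{-2\mu}$, $\chi=e_X$ and $\eta=KR/N$. Statements 2–4 hold as before, with $[-LR,LR]$ in place of $[-L,L]$. They give $p_\alpha(X)\le CK^2/N$ with probability $1-O(1/L)$, and Eq. (13) follows. ∎

## Appendix B: The Localized Phase

Let $\mu>1$. We prove $\mathcal H_L=o(L)$ by cutting at places where all crossing entries happen to be small. The use of rare barriers in one dimension goes back to Simon and Spencer [16].

*Reduction.* For adjacent blocks $\Lambda,\Lambda'$ of size $n$, put

$$b=\frac1n\,\mathbb E\sum_\alpha\min\big(p_\alpha(\Lambda),p_\alpha(\Lambda')\big).$$

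It suffices to prove that $b\to0$ as $n\to\infty$, uniformly in $N$ and in the position of the blocks. Indeed, $\mathcal H_L=\sum_k\langle h_k-h_{k+1}\rangle$, and each term is the mean conditional entropy of a choice between two blocks. By concavity of the binary entropy, these terms then tend to zero uniformly as $k\to\infty$.

*Weak cuts.* Fix $1<\mu'<\mu$ and $1/\mu'<\theta<1$, and let $0<\delta<1/4$. The constants below do not depend on $\delta$. Extend $H$ to a stationary array on $\mathbb Z$. Call a half-integer $\xi$ *weak* if

$$|H_{xy}|\le\delta|x-y|^{-\mu'}\quad\text{for all }x<\xi<y.$$

This has positive probability. There are $d$ crossing entries of length $d$, and each violates the condition with probability less than one and at most $2e^{-c\delta^2d^{2(\mu-\mu')}}$.

By ergodicity, with probability tending to one as $n\to\infty$, there are weak points within $\delta n$ of each of the three block edges. We take the outer two on the inner side of their edges. The three points bound intervals $U_1,U_2\subset\Lambda\cup\Lambda'$. Since $\sum_\alpha p_\alpha(Y)=|Y|$, replacing $\Lambda,\Lambda'$ by $U_1,U_2$ changes $b$ by at most $C\delta+o(1)$.

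Condition on the moduli of the off-diagonal entries, which fixes these points. Let $V$ consist of the entries crossing them, and let $M^0=H-V$. The blocks of $M^0$ are independent and satisfy Eq. (4). The entries of $V$ are independent and symmetric, and they are independent of $M^0$.

Let $w_x$ be the distance from $x$ to the three points, raised to the power $-\mu'$, and let $\Omega=\operatorname{diag}\sqrt{w_x}$. Then

$$\sum_xw_x^\theta\le C,\qquad V=\Omega Y\Omega\quad\text{with}\quad|Y_{xy}|\le\delta.$$

*A singular value count.* For $\mathcal G=\Omega G^0\Omega$ and all $t>0$, we claim that

$$\mathbb E\,\#\{\text{singular values of }\mathcal G\text{ above }t\}\le C\sum_x\min(1,w_x/t)\le Ct^{-\theta}.\tag{16}$$

Delete the rows and columns with $w_x>t$. Each deleted site changes the count by at most two. Call the remaining matrix $\mathcal G_1$, and let $\Omega_t$ be $\Omega$ with those sites set to zero. On the remaining sites,

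$$\mathcal G_2:=(\mathcal G_1^{-1}-i/t)^{-1}=\Omega_t\big(M^0-z-i\Omega_t^2/t\big)^{-1}\Omega_t.$$

Each singular value of $\mathcal G_1$ above $t$ gives one of $\mathcal G_2$ above $t/2$. Also $\mathcal G_2^*\mathcal G_2\le t\operatorname{Im}\mathcal G_2$. The remaining count is thus at most $(4/t)\operatorname{Tr}\operatorname{Im}\mathcal G_2$, and Eq. (4) proves Eq. (16).

*Decoupling.* Put $Q=|\operatorname{Re}\mathcal G|+\operatorname{Im}\mathcal G$. It is positive definite and block diagonal, and $\|Q^{-1/2}\mathcal GQ^{-1/2}\|\le2$. By Weyl's inequalities, it also satisfies the bound $Ct^{-\theta}$ of Eq. (16).

Apply Lemma 2(i) with $T=\sqrt2\,Q^{1/2}\Omega^{-1}$, so that $Z=2Q^{1/2}YQ^{1/2}$. Obtain $Z'$ by replacing $Q$ with $Q'=Q\,\mathbf1[Q\le1/\delta]$. Then

$$\mathbb E\operatorname{rank}(Z-Z')\le C\delta^\theta,\qquad\mathbb E\operatorname{Tr}Q'\le C\delta^{\theta-1}.$$

Averaging over the signs in $Y$ and using independence of the blocks gives $\mathbb E\|Z'\|_2^2\le C\delta^2(\mathbb E\operatorname{Tr}Q')^2\le C\delta^{2\theta}$. Therefore, for all $E$ and $\eta$,

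$$\eta^2\,\mathbb E\|G-G^0\|_2^2\le C\delta^\theta.$$

Now use Lemma 2(ii) with $U=U_1\cup U_2$, $\eta=\delta^{\theta/2}/n$ and $E_*=\delta^{-\theta/4}$. After removing the conditioning, $\mathbb E\operatorname{Tr}1_U(M^0)^2\le Cn$, so

$$\mathbb E\sum_\alpha\|1_U(\psi_\alpha-\tilde\psi_\alpha)\|^2\le Cn\delta^{\theta/8}.$$

*Conclusion.* Let $\mathcal N_i(I)$ count the eigenvalues of the decoupled block $U_i$. Since $1_{U_i}$ commutes with $P_I^0$,

$$p_\alpha(U_i)=\|1_{U_i}\tilde\psi_\alpha\|^2+\|1_{U_i}(\psi_\alpha-\tilde\psi_\alpha)\|^2.$$

The first term vanishes if $\mathcal N_i(I_\alpha)=0$, and its sum over $E_\alpha\in I$ is at most $\mathcal N_i(I)$. Hence

$$\sum_\alpha\min_ip_\alpha(U_i)\le\sum_\alpha\|1_U(\psi_\alpha-\tilde\psi_\alpha)\|^2+\sum_I\mathcal N_1(I)\mathcal N_2(I).$$

By independence and Eq. (4), the last sum has mean at most $Cn^2\eta=Cn\delta^{\theta/2}$. Thus $\limsup_{n\to\infty}b\le C\delta^{\theta/8}$, uniformly in $N$ and in the position of the blocks. Letting $\delta\to0$ completes the proof. ∎
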